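\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Spinorial representation of submanifolds in spin manifolds]{Spinorial representation of submanifolds in metric Lie groups and in arbitrary spin manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We represent the submanifolds, of any dimension and codimension, of an arbitrary Riemannian spin manifold $N^n$ by the solutions of a Killing-type equation. For a metric Lie group we remove the two structural hypotheses of the theorem of Bayard, Roth and Zavala Jim\'enez, and we show that a single section of the usual spinor bundle suffices exactly when $n\leq 4$ or $n\geq 10$. For a general $N$ a single spinor field suffices when $n\geq 12$, and this bound is optimal. When $n\geq 22$ the Killing equation may be replaced by a Dirac equation, which extends Friedrich's theorem on surfaces in $\R^3$ to all the submanifolds of $N$. We also give invariant equations for homogeneous spaces.
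\end{abstract}

\maketitle

\section{Introduction}

Our aim is to describe the isometric immersions of a Riemannian manifold $M$ into a Riemannian spin manifold $N$ of dimension $n$ by spinor fields on $M$. We start from the theorem of Bayard, Roth and Zavala Jim\'enez \cite[Theorem 1]{BRZ}, where $N$ is a Lie group with a left invariant metric and $M$ is simply connected: an immersion with normal bundle $E$ and second fundamental form $B$ corresponds to a solution of a Killing-type equation. That theorem assumes that a trivialization of $TM\oplus E$ is given and solves a differential system, and its spinors take their values in the whole Clifford algebra. Here we assume no auxiliary structure on $M$, and we use \emph{ordinary} spinors, that is, sections of the usual complex spinor bundle of $TM\oplus E$. We obtain the following, in every dimension and codimension.
\begin{itemize}
\item In a metric Lie group, the immersions are represented by one ordinary spinor field if $n\leq 4$ or $n\geq 10$. If $5\leq n\leq 9$, two fields are needed and suffice, whatever the group.
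\item In any spin manifold, the immersions are represented by one ordinary spinor field if $n\geq 12$, and by three in all dimensions. The bound $12$ is optimal. No assumption is made on the topology of $M$.
\item If $n\geq 22$, the immersions with mean curvature vector $\vec H$ correspond to the normalized solutions of a \emph{Dirac} equation for one ordinary spinor field. In lower dimensions this holds with thirteen fields.
\end{itemize}
The precise statements are in Section \ref{sec main}. The least bound in the last item lies between $14$ and $22$, and we do not determine it.

The equations are nonlinear in general, and depend on the choice of a spinor field on $N$. For a Lie group this field is left invariant, the equation is explicit, and the immersion is given by a Weierstrass-type integral. For a general $N$ no special spinor field is needed: a generic one will do. The immersion is then read pointwise from the $Spin(n)$-orbit of the solution, as happens for the sphere in \cite{BLR2}.

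As an application, we recover the theorem of \cite{BRZ}, and show that its hypotheses already imply the existence of the immersion. We then prove that the Dirac equation for an invariant spinor represents the surfaces of any codimension in any metric Lie group, and that this fails for submanifolds of dimension at least $3$. Finally, we write invariant equations for homogeneous spaces of matrix groups, including all the compact homogeneous spin manifolds.

The closest earlier works are the following. Friedrich \cite{Fr} characterized the surfaces of $\R^3$ by a Dirac equation. Other $3$-dimensional spaces were treated by Morel \cite{Mo}, Roth \cite{Ro}, Berdinskii and Taimanov \cite{BT} and Zavala \cite{Za}, and surfaces in $4$-dimensional space forms by Bayard, Lawn and Roth \cite{BLR}. In arbitrary dimension and codimension, representations were known in space forms \cite{BLR2} (see \cite{LW} for a complex version), in metric Lie groups \cite{BRZ}, in the quotient of a complex semi-simple group by a compact real form \cite{Ba} and in products of space forms \cite{BBLR}. The introduction of \cite{Ba} raises the question of the other homogeneous spaces, and suggests that spinor bundles of smaller rank may not suffice; our results address both points. Forster and Lawn \cite{FL} recently found how many independent generalized Killing spinors force a manifold to be a Euclidean hypersurface, when nothing is assumed on their algebraic type: more than half the rank of the spinor bundle. Castro, Manzano and Santiago \cite{CMS} showed that the compatibility equations for surfaces in $3$-dimensional unimodular groups are redundant. Our integration argument is Cartan's method of moving frames (compare \cite{PT}), and our genericity argument is modelled on Whitney's embedding theorem.

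Section \ref{sec prelim} fixes the notation, and Section \ref{sec main} contains the main results. Section \ref{sec Lie} deals with metric Lie groups, Section \ref{sec optimal} with the optimality of the bounds, and Section \ref{sec special} with space forms, surfaces and homogeneous spaces. The facts that we need on the stabilizers of spinors are proved in an appendix.

\section{Preliminaries}\label{sec prelim}

\subsection{Notations}
Manifolds are smooth and connected, $n\geq 2$, and dimensions are real. We denote by $Cl_n$ the Clifford algebra of $\R^n$, with $v\cdot v=-|v|^2$, and by $\Lambda^k\subset Cl_n$ the space of $k$-vectors. A bivector $\eta$ is identified with the skew-symmetric operator $\eta(v)=\frac12(\eta\cdot v-v\cdot\eta)$. Thus $\Lambda^2=\mathfrak{so}(n)$, and $\eta$ acts on spinors by $\frac12\eta\,\cdot$.

The letter $S$ stands for a finite-dimensional left $Cl_n$-module, and $\Sigma_n$ for an irreducible complex one, whose dimension is
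$$d_n=2^{[n/2]+1}.$$
Spinors are called \emph{ordinary} when $S=\Sigma_n$. A $k$-tuple of ordinary spinors corresponds to $S=\Sigma_n^k$, and the spinors of \cite{BRZ} to $S=Cl_n$.

\subsection{The spinor bundle of $N$}
Let $P\to N$ be the spin structure of $N$, with canonical form $\theta\in\Omega^1(P,\R^n)$ and Levi-Civita form $\omega\in\Omega^1(P,\Lambda^2)$. The pair $(\theta,\omega)$ trivializes $TP$, and $d\theta+\omega\wedge\theta=0$. A spinor field on $N$ is a map $\Psi:P\to S$ such that $\Psi(ua)=a^{-1}\cdot\Psi(u)$ for $a\in Spin(n)$. In the frame $u$, its covariant derivative is the linear map $\chi_u:\R^n\to S$ defined by
\begin{equation}\label{dPsi}
d\Psi=\chi(\theta)-\tfrac12\,\omega\cdot\Psi.
\end{equation}

Let $L$ be a Lie group acting freely and properly on $N$ by isometries, with a lift of the action to $P$. The two cases to have in mind are $L$ trivial, and $L=N$ a metric Lie group. We say that $\Psi$ is \emph{faithful modulo $L$} if it is $L$-invariant and induces an embedding of $L\backslash P$ into $S$. We say \emph{faithful} when $L$ is trivial. The image
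$$\U=\Psi(P)\subset S$$
is then a submanifold on which $Spin(n)$ acts freely, and $\Psi:P\to\U$ is a principal $L$-bundle. Since $\chi$ is $L$-invariant, we may write
\begin{equation}\label{def K}
\chi_u(v)=\K(v,\Psi(u))
\end{equation}
for a smooth $Spin(n)$-equivariant map $\K:\R^n\times\U\to S$, linear in $v$.

We say that $\Psi$ is \emph{regular} if it is faithful and if, for all $u\in P$,
\begin{itemize}
\item[(R1)] the only $\delta\in\End(\R^n)$ with $\sum_{j=1}^ne_j\cdot\chi_u(\delta e_j)\in(\Lambda^1\oplus\Lambda^3)\cdot\Psi(u)$ is $\delta=0$;
\item[(R2)] for every subspace $T\subset\R^n$, no non-zero element of $A_T=T^\perp\oplus (T\wedge\Lambda^2T^\perp)$ annihilates $\Psi(u)$.
\end{itemize}

\subsection{The twisted spinor bundle}
Let $M$ be a Riemannian manifold of dimension $p$, and $E\to M$ a Euclidean bundle of rank $q=n-p$ with a metric connection. We assume that $TM\oplus E$ is oriented and has a spin structure $\tilde Q$, and we set
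$$\Sigma=\tilde Q\times_{Spin(n)}S,\qquad U\Sigma=\tilde Q\times_{Spin(n)}\U\ \subset\Sigma.$$
If $TM$ and $E$ are spin and $S=\Sigma_n$, then $\Sigma$ is the usual bundle $\Sigma M\otimes\Sigma E$, or two copies of it when $p$ and $q$ are odd. By equivariance, $\K(X,\psi)\in\Sigma$ is defined for $X\in TM\oplus E$ and $\psi\in U\Sigma$.

We denote by $\nabla$ the sum of the connections of $TM$ and $E$, and also the induced connection on $\Sigma$. The Dirac operator is $D=\sum_{j=1}^pe_j\cdot\nabla_{e_j}$, where $e_1,\ldots,e_p$ is an orthonormal basis of $TM$.

A bilinear map $B:TM\times TM\to E$ defines a metric connection on $TM\oplus E$,
$$\nabla^B_X=\nabla_X+\sum_{j=1}^pe_j\cdot B(X,e_j).$$
Let $\omega'$ be its connection form on $\tilde Q$, and $\theta'\in\Omega^1(\tilde Q,\R^n)$ the form which represents the inclusion $TM\to TM\oplus E$. If $B$ is symmetric, then $\nabla^B_XY-\nabla^B_YX=[X,Y]$ for tangent fields $X,Y$, that is
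\begin{equation}\label{torsion}
d\theta'+\omega'\wedge\theta'=0.
\end{equation}
In that case $\sum_{i,j}e_i\cdot e_j\cdot B(e_i,e_j)=-p\vec H$, where $\vec H=\frac1p\tr B$.

\subsection{The spin geometry of a submanifold of $N$}
An equivariant map $\tilde\Phi:\tilde Q\to P$ covers a map $F:M\to N$ and a positive isometry $\Phi:TM\oplus E\to F^*TN$. The forms $\tilde\Phi^*\theta$ and $\tilde\Phi^*\omega$ represent $\Phi^{-1}\circ dF$ and the connection $\Phi^{-1}\nabla^N\Phi$. By the Gauss and Weingarten formulas, the equations
\begin{equation}\label{def immersion}
\tilde\Phi^*\theta=\theta',\qquad\tilde\Phi^*\omega=\omega'
\end{equation}
thus mean that $F$ is an isometric immersion, that $\Phi_{|TM}=dF$, and that $\Phi$ identifies $E$, its connection and $B$ with the normal bundle, the normal connection and the second fundamental form of $F$.

By an \emph{isometric immersion with normal bundle $E$ and second fundamental form $B$} we mean such a map $\tilde\Phi$. The lift to the spin structures is no restriction. If $M$ is simply connected, every $\Phi$ has two lifts; in general it has two for the spin structure which it induces on $TM\oplus E$.

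Pulling back (\ref{dPsi}), we see that the restriction $\psi=\Psi\circ\tilde\Phi\in\Gamma(U\Sigma)$ satisfies
\begin{equation}\label{dpsi}
d\psi=\K(\theta',\psi)-\tfrac12\,\omega'\cdot\psi\qquad\mbox{on }\tilde Q,
\end{equation}
that is $\nabla^B_X\psi=\K(X,\psi)$. This is the spinorial Gauss formula.

\section{Main result}\label{sec main}

We keep the notation of the previous section. The first theorem gives the representation attached to a faithful spinor field.

\begin{thm}\label{thm main}
Let $\Psi$ be faithful modulo $L$. If $L$ is not trivial, assume that $M$ is simply connected. For a symmetric $B:TM\times TM\to E$, the following statements are equivalent:
\begin{enumerate}
\item There exists $\psi\in\Gamma(U\Sigma)$ such that, for all $X\in TM$,
\begin{equation}\label{killing}
\nabla_X\psi=-\frac12\sum_{j=1}^pe_j\cdot B(X,e_j)\cdot\psi+\K(X,\psi).
\end{equation}
\item There exists an isometric immersion of $M$ into $N$ with normal bundle $E$ and second fundamental form $B$.
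\end{enumerate}
More precisely, $\tilde\Phi\mapsto\Psi\circ\tilde\Phi$ is a bijection from these immersions, taken modulo $L$, onto the solutions of (\ref{killing}).

If $\Psi$ is regular and $\vec H\in\Gamma(E)$, the same map is a bijection from the isometric immersions with normal bundle $E$ and mean curvature vector $\vec H$ onto the solutions $\psi\in\Gamma(U\Sigma)$ of
\begin{equation}\label{dirac}
D\psi=\frac p2\,\vec H\cdot\psi+\sum_{j=1}^pe_j\cdot\K(e_j,\psi).
\end{equation}
\end{thm}

The second theorem shows that the first one always applies, and with how many spinors.

\begin{thm}\label{thm existence}
\begin{enumerate}
\item A metric Lie group of dimension $n$ has an ordinary spinor field which is faithful modulo the left translations if and only if $n\leq4$ or $n\geq10$. If $5\leq n\leq9$, it has a pair of ordinary spinor fields with this property.
\item Every Riemannian spin manifold of dimension $n\geq12$ has a faithful ordinary spinor field. This is false for each $n$ with $2\leq n\leq11$. Every Riemannian spin manifold has a faithful triple of ordinary spinor fields, and $S^5$ has no faithful pair.
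\item Every Riemannian spin manifold of dimension $n\geq22$ has a regular ordinary spinor field. Every Riemannian spin manifold has a regular $13$-tuple of ordinary spinor fields.
\end{enumerate}
\end{thm}

\begin{rem}
The set $\U$ and the map $\K$ depend only on $(N,\Psi)$, so that one equation serves for all $M$ and $E$. The condition $\psi\in U\Sigma$ is pointwise, and plays the role of the condition $|\psi|=1$ in \cite{Fr}. If $L$ is trivial, the immersion is $F=\pi\circ\Psi^{-1}\circ\psi$, where $\pi:P\to N$ is the projection.
\end{rem}

\begin{rem}
The bounds in (1) and (2) do not come from our definition of faithfulness. We will see in Proposition \ref{prop no equation} that no Killing-type equation for the restriction of one ordinary spinor field characterizes the immersions into a Lie group of dimension $5\leq n\leq 9$, or into a suitable manifold of dimension $11$.
\end{rem}

An immersion gives a solution of (\ref{killing}) by (\ref{dpsi}), and a solution of (\ref{dirac}) by taking the trace. Theorem \ref{thm main} thus follows from the next two propositions.

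\begin{prop}\label{prop killing}
Under the hypotheses of Theorem \ref{thm main}, a solution $\psi\in\Gamma(U\Sigma)$ of (\ref{killing}) is of the form $\Psi\circ\tilde\Phi$ with $\tilde\Phi$ satisfying (\ref{def immersion}), and $\tilde\Phi$ is unique up to the action of $L$.
\end{prop}
\begin{proof}
We regard $\psi$ as an equivariant map $\tilde Q\to\U$ satisfying (\ref{dpsi}). The set
$$W=\{(\tilde s,u)\in\tilde Q\times P:\ \psi(\tilde s)=\Psi(u)\}$$
is a principal $L$-bundle over $\tilde Q$. For $(\tilde s,u)\in W$ and $Z\in T_{\tilde s}\tilde Q$, let $Z^\sharp\in T_uP$ be the vector such that $\theta(Z^\sharp)=\theta'(Z)$ and $\omega(Z^\sharp)=\omega'(Z)$. By (\ref{dPsi}) and (\ref{dpsi}), $(Z,Z^\sharp)$ is tangent to $W$. These vectors form the horizontal distribution $\mathcal H$ of a connection on $W$.

Every vector tangent to $W$ is of the form $(Z,Z^\sharp+A)$, with $A$ tangent to an orbit of $L$. Since $L$ acts freely on $N$, $\theta(A)=0$ implies $A=0$. Hence $\mathcal H$ is the kernel of the form $\theta-\theta'$ on $W$. By (\ref{torsion}),
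$$d(\theta-\theta')=-\omega\wedge\theta+\omega'\wedge\theta',$$
and this vanishes on $\mathcal H$, where $\theta=\theta'$ and $\omega=\omega'$. The distribution $\mathcal H$ is thus integrable.

It is also invariant under the diagonal action of $Spin(n)$, and contains the tangent spaces to the orbits. So it defines a flat connection on the principal $L$-bundle $W/Spin(n)\to M$. As $M$ is simply connected or $L$ is trivial, this bundle has parallel sections, and $L$ acts simply transitively on them. A parallel section is the same thing as the graph of an equivariant map $\tilde\Phi$ which satisfies $\Psi\circ\tilde\Phi=\psi$ and (\ref{def immersion}).
\end{proof}

\begin{prop}\label{prop dirac}
If $\Psi$ is regular and $\psi\in\Gamma(U\Sigma)$ solves (\ref{dirac}), then $\tilde\Phi=\Psi^{-1}\circ\psi$ is an isometric immersion with normal bundle $E$ and mean curvature vector $\vec H$.
\end{prop}
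\begin{proof}
The map $\tilde\Phi$ is smooth and equivariant. With $F$ and $\Phi$ as above, we write
$$\Phi^{-1}dF(X)=X+\delta X,\qquad \Phi^{-1}\nabla^N_X\Phi=\nabla_X+\eta(X),$$
where $\delta:TM\to TM\oplus E$ and $\eta:TM\to\Lambda^2(TM\oplus E)$. Pulling back (\ref{dPsi}) gives
$$\nabla_X\psi=\K(X+\delta X,\psi)-\tfrac12\eta(X)\cdot\psi,$$
so that (\ref{dirac}) reads
\begin{equation}\label{defect}
\sum_{j=1}^pe_j\cdot\K(\delta e_j,\psi)=\frac12\Big(p\vec H+\sum_{j=1}^pe_j\cdot\eta(e_j)\Big)\cdot\psi.
\end{equation}
The element in parentheses is the sum of a vector and a $3$-vector. Extending $\delta$ by zero on $E$, we get $\delta=0$ from (R1). Hence $F$ is an isometric immersion, and $\Phi(E)$ is its normal bundle. By the Gauss and Weingarten formulas,
$$\eta(X)=\sum_{j=1}^p e_j\cdot B_F(X,e_j)+\zeta(X),$$
where $B_F$ is the second fundamental form of $F$, and $\zeta:TM\to\Lambda^2E$ is the difference between the normal connection and the connection of $E$. If $\vec H_F$ is the mean curvature vector of $F$, (\ref{defect}) becomes
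$$\Big(p(\vec H-\vec H_F)+\sum_{j=1}^pe_j\cdot\zeta(e_j)\Big)\cdot\psi=0.$$
By (R2) with $T=TM$, we have $\vec H_F=\vec H$ and $\zeta=0$.
\end{proof}

We turn to Theorem \ref{thm existence}. For a Lie group $G$ we have $P=G\times Spin(n)$, and the left invariant spinor fields are the maps
\begin{equation}\label{invariant}
\Psi(g,a)=a^{-1}\cdot s_o,\qquad s_o\in S.
\end{equation}
Such a field is faithful modulo $G$ if and only if the stabilizer of $s_o$ in $Spin(n)$ is trivial. Part (1) thus follows from Lemmas \ref{lem free} and \ref{lem exceptional} in the appendix. The negative assertions of (2) are proved in Section \ref{sec optimal}, and the remaining ones are contained in the next proposition.

We endow the space of spinor fields with the Whitney $C^\infty$ topology, and $S$ with an invariant norm. We call a property \emph{generic} if it holds on a residual subset of the open set of the fields $\Psi$ for which $|\Psi|:N\to\R$ is proper. If $N$ is compact, this open set is the whole space.

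\begin{prop}\label{prop generic}
Let $S=\Sigma_n^k$. A generic spinor field is faithful if $k\geq3$, or if $k=1$ and $n\geq12$. It is regular if $k=13$, or if $k=1$ and $n\geq22$. In particular such fields exist.
\end{prop}
\begin{proof}
A semi-algebraic set is a finite union of submanifolds. The jet and multijet transversality theorems \cite[Chapter II, \S4]{GoGu}, applied in countably many trivializations, therefore give the two following facts for $\Psi$ in a residual set.
\begin{itemize}
\item[--] The pairs $(\Psi(u),\chi_u)$ avoid a given invariant semi-algebraic subset of $S\times\Hom(\R^n,S)$ of codimension $>n$.
\item[--] For $u,u'$ over distinct points, the pairs $(\Psi(u),\Psi(u'))$ avoid a given $Spin(n)\times Spin(n)$-invariant semi-algebraic subset of $S\times S$ of codimension $>2n$.
\end{itemize}
Set $d=kd_n$. In all the cases considered we have $d\geq\binom n2+2n+1$. We apply these facts to the following sets.

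(a) The spinors $s$ with non-trivial stabilizer. The codimension is $>n$ by Lemma \ref{lem free}.

(b) The pairs $(s,\chi)$ such that $\chi(v)\in\Lambda^2\cdot s$ for some $v\neq0$. For fixed $s$ and $v$ this imposes at least $d-\binom n2$ linear conditions on $\chi$. The codimension is thus at least $d-\binom n2-(n-1)>n$.

(c) The pairs of spinors lying in the same orbit. The codimension is at least $d-\binom n2>2n$.

By (a), there are nowhere vanishing fields. Multiplying one by a suitable function, we see that the open set where $|\Psi|$ is proper is not empty; and the space of fields is a Baire space. For a generic $\Psi$, the map $P\to S$ is injective by (a) and (c), is an immersion by (a), (b) and (\ref{dPsi}), and is proper. So it is an embedding.

For regularity we consider two more sets.

(d) The pairs $(s,\chi)$ for which (R1) fails. For $\delta\neq0$, the linear map
$$\chi\mapsto\sum_je_j\cdot\chi(\delta e_j)=\sum_j(\delta^te_j)\cdot\chi(e_j)$$
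is onto $S$, because a non-zero vector is invertible in $Cl_n$. As $\delta$ varies in a projective space of dimension $n^2-1$, the codimension is at least $d-n-\binom n3-(n^2-1)$. It is $>n$ if
\begin{equation}\label{ineq1}
d\geq\tbinom n3+n^2+2n.
\end{equation}

(e) The spinors annihilated by a non-zero element of the cone $C=\bigcup_TA_T$. By Lemma \ref{lem rank}, the codimension is $>n$ if
\begin{equation}\label{ineq2}
d\geq4(\dim C+n).
\end{equation}

Since $\dim C\leq n+\binom n3$, both inequalities hold when $d\geq4\binom n3+8n$. This is the case for $k=13$ and all $n$, and for $k=1$ and $n\geq26$. Finally, let $k=1$ and $n=22,23,24,25$, so that $d=4096,4096,8192,8192$. Then (\ref{ineq1}) holds. Moreover
$$\dim C\leq\max_{p+q=n}\Big(pq+q+p\tbinom q2\Big)=855,\ 975,\ 1104,\ 1241$$
respectively, and (\ref{ineq2}) holds too.
\end{proof}

\section{An application: immersions in a metric Lie group without auxiliary data}\label{sec Lie}

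Let $G$ be a metric Lie group, with Maurer-Cartan form $\omega_G$ and Lie algebra $\mathcal G\simeq\R^n$. Let $\Gamma:\mathcal G\to\Lambda^2$ be its Levi-Civita connection on left invariant fields:
\begin{equation}\label{koszul}
2\langle\Gamma(x)(y),z\rangle=\langle[x,y],z\rangle+\langle[z,x],y\rangle-\langle[y,z],x\rangle.
\end{equation}
We fix $s_o\in S$ with trivial stabilizer. We may take $s_o=1\in Cl_n$; or an ordinary spinor if $n\leq4$ or $n\geq10$; or a pair of ordinary spinors otherwise. The set $\U$ is the orbit $Spin(n)\cdot s_o$.

In a frame of $\tilde Q$, an element $\psi\in U\Sigma$ is represented by $a\cdot s_o$ for a unique $a\in Spin(n)$. If $[Z]\in\R^n$ represents $Z\in TM\oplus E$ in that frame, then
$$\xi_\psi(Z)=a^{-1}\cdot[Z]\cdot a\ \in\mathcal G$$
does not depend on the frame, and $\xi_\psi:TM\oplus E\to\mathcal G$ is an isometry. We define the bivector $\Gamma_\psi(X)=\xi_\psi^{-1}\circ\Gamma(\xi_\psi(X))\circ\xi_\psi$.

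\begin{thm}\label{thm Lie}
If $M$ is simply connected and $B$ is symmetric, the following statements are equivalent:
\begin{enumerate}
\item There exists $\psi\in\Gamma(U\Sigma)$ such that, for all $X\in TM$,
\begin{equation}\label{killing Lie}
\nabla_X\psi=-\frac12\sum_{j=1}^pe_j\cdot B(X,e_j)\cdot\psi+\frac12\Gamma_\psi(X)\cdot\psi.
\end{equation}
\item There exists an isometric immersion $F:M\to G$ with normal bundle $E$ and second fundamental form $B$.
\end{enumerate}
The solutions correspond bijectively to the immersions modulo left translations, and $F$ is the Darboux integral of $\xi_\psi$, that is $F^*\omega_G=\xi_\psi{}_{|TM}$.
\end{thm}
\begin{proof}
We apply Theorem \ref{thm main} to the field (\ref{invariant}), with $L=G$. In the frame $(g,1)$ we have $\chi(v)=\frac12\Gamma(v)\cdot s_o$. By equivariance, $\K(X,\psi)=\frac12\Gamma_\psi(X)\cdot\psi$.

If $\psi=\Psi\circ\tilde\Phi$ is represented by $a\cdot s_o$ in a frame $\tilde s$, then $\tilde\Phi(\tilde s)=(F,a^{-1})$. Hence $\omega_G(\Phi Z)=a^{-1}\cdot[Z]\cdot a=\xi_\psi(Z)$.
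\end{proof}

For $s_o=1\in Cl_n$, the bundle $U\Sigma$ is that of \cite{BRZ}. In the notation of that paper, $\xi_\varphi(Z)=\langle\langle Z\cdot\varphi,\varphi\rangle\rangle$, and the last term of (\ref{killing Lie}) is the cubic expression $\frac12\varphi\cdot\Gamma(\langle\langle X\cdot\varphi,\varphi\rangle\rangle)$.

The two hypotheses of \cite[Theorem 1]{BRZ} are that an isometry $f:TM\oplus E\to M\times\mathcal G$ is given, implicitly orientation preserving, and that
\begin{equation}\label{hyp BRZ}
\nabla^B_XZ=f^{-1}\big(\Gamma(fX)(fZ)\big)\qquad\mbox{whenever $fZ$ is constant.}
\end{equation}

\begin{cor}
If $M$ is simply connected, such an $f$ exists if and only if (\ref{killing Lie}) has a solution. Under the hypotheses of \cite[Theorem 1]{BRZ}, the two statements of that theorem are therefore both true, and the equations of Gauss, Codazzi and Ricci hold automatically.
\end{cor}
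\begin{proof}
Since $M$ is simply connected, the positive isometries $f$ are exactly the maps $\xi_\psi$, with $\psi\in\Gamma(U\Sigma)$. Consider the frame of $\tilde Q$ in which $\psi$ is represented by $s_o$. Both (\ref{hyp BRZ}) and (\ref{killing Lie}) say that the connection form of $\nabla^B$ in this frame is $\Gamma\circ f$. We conclude by Theorem \ref{thm Lie}.
\end{proof}

\section{Optimality of the bounds}\label{sec optimal}

\subsection{End of the proof of Theorem \ref{thm existence}}
For each $n$ with $2\leq n\leq11$ we give a spin manifold without faithful ordinary spinor field. If $n=3,4$ or $11$, any manifold will do, since $\dim P>d_n$. The same is true if $5\leq n\leq9$, by Lemma \ref{lem exceptional}.

If $n=2$, then $\Sigma_2\setminus\{0\}$ is the Hopf bundle over $S^2\times\R$. A faithful field embeds $N$ in $S^2\times\R$, in such a way that $P$ is the pull-back of that bundle. An embedded closed surface projects onto $S^2$ with degree $0$ or $\pm1$, while $P$ has Euler number $\pm(1-g)$ if $N$ has genus $g$. This excludes $g\geq3$.

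If $n=10$, we take $N=\HH P^2\times S^2$. Let $Y\to\HH P^2$ be the bundle of the oriented $4$-planes of $TN$ along a slice $\HH P^2$; it has dimension $32$. The volume element of such a plane is an involution in $Spin(10)$, and its $(-1)$-eigenspaces form a complex bundle $\mathcal V\to Y$ of rank $16$. A spinor field projects to a section of $\mathcal V$, and at a zero of this section it has a non-trivial stabilizer. It is thus enough to show that $c_{16}(\mathcal V)\neq0$.

Let $x_1^2,\ldots,x_5^2$ be the Pontryagin roots of $TN$. By the localization formula \cite{AB}, the integral of $c_{16}(\mathcal V)$ along the fibres is, up to sign,
$$f(x)=\sum_{i<j}\ \sum_{\sigma=\pm1}\ \frac{\prod_{\epsilon\in\{\pm1\}^5,\ \epsilon_i\epsilon_j=\sigma}\frac12\langle\epsilon,x\rangle}{\prod_{k\neq i,j}(x_i^2-x_k^2)(x_j^2-x_k^2)}.$$
This is an invariant polynomial of degree $4$, hence a combination of $(\sum x_i^2)^2$ and $\sum x_i^4$. Suppose that $x_5=0$ and $x_1+x_2+x_3+x_4=0$. Only the six terms with $\sigma=-1$ and $j\leq4$ remain. For $(i,j)=(1,2)$ the numerator is $\big(x_1x_2(x_1+x_3)(x_1+x_4)\big)^4$, and the term equals
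$$\frac{x_1^2x_2^2(x_1+x_3)^2(x_1+x_4)^2}{(x_1-x_3)(x_1-x_4)(x_2-x_3)(x_2-x_4)}.$$
The others are obtained by permutation. Letting $x$ tend to $(a,-a,b,-b,0)$, we find $f=a^4+b^4$. Hence $f=\frac12\sum x_i^4=\frac12(p_1^2-2p_2)$. On $\HH P^2$ we have $p_1^2=4$ and $p_2=7$, so that this number is $-5\neq0$.

Finally, $Spin(5)=Sp(2)$ acts on $\Sigma_5=\HH^2$, and a pair of spinors has trivial stabilizer only if it is a basis over $\HH$. After orthonormalization, a faithful pair on $S^5$ would give a section of $P$. This is impossible because $S^5$ is not parallelizable.\qed

\subsection{Other equations do no better}
Let $\Psi$ be an ordinary spinor field on $N$, not necessarily faithful, and $\U=\Psi(P)$. We say that $\Psi$ \emph{characterizes the immersions} if (\ref{def K}) holds for some map $\K$, and if the implication $(1)\Rightarrow(2)$ of Theorem \ref{thm main} holds whenever $M$ is a ball. No regularity is required of $\U$ or $\K$.

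\begin{prop}\label{prop no equation}
\begin{enumerate}
\item If $N$ has bounded curvature and $5\leq n\leq9$, no ordinary spinor field characterizes the immersions. This applies to all the metric Lie groups of these dimensions.
\item The same conclusion holds for some closed spin manifold of dimension $11$.
\item If $N$ has bounded curvature and $n=13$, then for every faithful ordinary spinor field there are a $4$-ball $M$, data $(E,\vec H)$ and a solution of (\ref{dirac}), although no immersion has these data.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Suppose that (\ref{def K}) holds and that, on some open set,
\begin{itemize}
\item[$(*)$] $\Psi$ is annihilated at each point by a bivector $\eta\neq0$ which has a vector $Y\neq0$ in its kernel.
\end{itemize}
By Lemma \ref{lem exceptional}, $(*)$ is automatic when $5\leq n\leq 9$. We may choose $(\eta,Y)$ as a semi-algebraic function of the spinor. This function is smooth on each piece of a finite partition into submanifolds \cite{BCR}. In a local frame, $\Psi$ takes its values in a single piece on some smaller open set, where $\eta$ and $Y$ are then smooth.

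We take coordinates with $Y=\partial_2$, and let $M$ be a small disc of the $(x_1,x_2)$-plane, with the induced metric. On $TN_{|M}=TM\oplus E$ we consider the metric connections
$$\nabla^t=\nabla^N+t\,x_2\,dx_1\otimes\eta,\qquad t\in\R.$$
Since $\eta(\partial_2)=0$, we have $\nabla^t_{\partial_1}\partial_2=\nabla^t_{\partial_2}\partial_1$. So the tangential block of $\nabla^t$ is the Levi-Civita connection of $M$, and $\nabla^t$ is the connection $\nabla^{B}$ attached to a metric connection on $E$ and a symmetric $B$, both depending on $t$. Since $\eta\cdot\Psi=0$, the field $\psi=\Psi_{|M}$ satisfies $\nabla^t_X\psi=\K(X,\psi)$, which is (\ref{killing}) for these data.

At the origin, the curvature of $\nabla^t$ is $R^N(\partial_1,\partial_2)-t\eta$. If the data came from an immersion, this curvature would be a pull-back of that of $N$, and would be bounded independently of $t$. For large $t$ there is thus no immersion.

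(2) Let $N$ be a closed spin $11$-manifold which contains a ball with the metric $e^{2h}\sum dx_i^2$, where $h=\sum_i(i\,x_i^2+x_i^3)$. Up to $O(|x|^2)$, the Ricci endomorphism is $-9\,\mathrm{Hess}\,h-(\Delta h)\,\mathrm{id}$. Near the origin its eigenvalues are therefore simple, and form a system of coordinates. Hence the map $u\mapsto R_u$, which gives the curvature tensor in the frame $u$, is an immersion of $P$ over a small ball.

Suppose that $\Psi$ characterizes the immersions. As $n$ is odd, every bivector has a kernel. The proof of (1) then shows that $\Psi(u)$ has a finite stabilizer for some $u$ over that ball, hence for all $u$ in an open set $O\subset P$. Shrinking $O$, we may assume that $\Psi_{|O}$ is a submersion onto a submanifold of $\Sigma_{11}$, with connected fibres. These have dimension at least $66-64=2$.

For $v\in\R^n$, let $\hat v$ be the horizontal field with $\theta(\hat v)=v$. By (\ref{def K}), $d\Psi(\hat v)$ is constant along the fibres, that is, $\hat v$ is projectable. So is $[\hat v,\hat w]$, and
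$$d\Psi([\hat v,\hat w])=\tfrac12R_u(v,w)\cdot\Psi(u)$$
is constant along the fibres. Since the stabilizers are finite, so is $R_u$. This is a contradiction.

(3) Let $M$ be a $4$-dimensional submanifold of $N$, and $\psi=\Psi_{|M}$. The map
$$T^*M\otimes\Lambda^2E\to\Sigma,\qquad\zeta\mapsto\sum_je_j\cdot\zeta(e_j)\cdot\psi$$
goes from a bundle of rank $144$ to a bundle of rank $128$. On some ball its kernel has a nowhere vanishing section $\zeta$. We choose a function $h$ such that $h=0$ and $dh\wedge\zeta\neq0$ at a point $x_0$, and add $th\zeta$ to the connection of $E$.

This does not affect (\ref{dirac}), but adds $t\,dh\wedge\zeta$ to the curvature of $E$ at $x_0$. For an immersion with these data, the scalar Gauss equation would bound $|B|$ at $x_0$ independently of $t$, and the Ricci equation would then bound the curvature of $E$. For large $t$ there is no such immersion.
\end{proof}

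\section{Special cases}\label{sec special}

\subsection{Submanifolds in $\R^n$ and $S^n$}
For $G=\R^n$ the equation (\ref{killing Lie}) is linear, and says that $\psi$ is $\nabla^B$-parallel. A solution then stays in one orbit of $Spin(n)$. So, if $M$ is simply connected, \emph{a single ordinary solution whose stabilizer is trivial at one point gives an isometric immersion into $\R^n$.} For $n\geq10$, almost every spinor has a trivial stabilizer, by Lemma \ref{lem free}. The sharp lower bound of \cite{FL} on the number of solutions is thus due to spinors of special algebraic type.

For $N=S^n$ we have $P=Spin(n+1)$, and $\Psi(u)=u^{-1}\in Cl_{n+1}$ is faithful. Here $\K(v,s)=\frac12v\cdot e_{n+1}\cdot s$ and $F=\psi^{-1}\cdot e_{n+1}\cdot\psi$. We recover the representation of \cite{BLR2}.

\subsection{Surfaces in a metric Lie group}
We keep the notation of Section \ref{sec Lie}, and assume moreover that
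\begin{equation}\label{cond surfaces}
\mbox{for every $2$-plane $T$, no non-zero element of $\Lambda^1\oplus(T\wedge\Lambda^2)$ annihilates $s_o$.}
\end{equation}
This holds for $s_o=1\in Cl_n$, in every dimension. The union of these spaces has dimension at most $n+(n-2)^2+2(n-2)=n(n-1)$. By Lemma \ref{lem rank}, the condition also holds for almost every ordinary spinor if $n\geq20$.

\begin{thm}\label{thm surfaces}
If $M$ is a simply connected surface and $\vec H\in\Gamma(E)$, the following statements are equivalent:
\begin{enumerate}
\item There exists $\psi\in\Gamma(U\Sigma)$ such that
$$D\psi=\vec H\cdot\psi+\frac12\sum_{j=1}^2e_j\cdot\Gamma_\psi(e_j)\cdot\psi.$$
\item There exists an isometric immersion $F:M\to G$ with normal bundle $E$ and mean curvature vector $\vec H$.
\end{enumerate}
The immersion is the Darboux integral of $\xi_\psi$.
\end{thm}
\begin{proof}
We get $(2)\Rightarrow(1)$ by taking the trace of (\ref{killing Lie}). Conversely, $\nabla_X\psi$ is tangent to the orbit of $\psi$, so that $\nabla_X\psi=\frac12(\Gamma_\psi(X)-\eta(X))\cdot\psi$ for a unique bivector $\eta(X)$. We write
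$$\eta(X)=\lambda(X)\,e_1\cdot e_2+\sum_{j=1}^2e_j\cdot B(X,e_j)+\zeta(X),$$
with $\lambda$ a $1$-form, $B$ bilinear with values in $E$, and $\zeta(X)\in\Lambda^2E$. By (\ref{cond surfaces}), the Dirac equation says that $2\vec H+\sum_je_j\cdot\eta(e_j)=0$, that is
\begin{multline*}
\big(\lambda(e_2)e_1-\lambda(e_1)e_2\big)+\big(2\vec H-\tr B\big)\\
+e_1\cdot e_2\cdot\big(B(e_1,e_2)-B(e_2,e_1)\big)+\sum_{j=1}^2e_j\cdot\zeta(e_j)=0.
\end{multline*}
The four terms lie in independent subspaces. Hence $\lambda=0$, $\zeta=0$, and $B$ is symmetric with trace $2\vec H$. So $\psi$ solves (\ref{killing Lie}), and Theorem \ref{thm Lie} applies.
\end{proof}

\begin{rem}
Theorem \ref{thm surfaces} has no analogue for $p\geq3$, already in $G=\R^n$ and for any $s_o$. Take $M=Sol_3\times\R^{p-3}$, with $E$ trivial and flat. In the usual left invariant frame, the only non-zero connection bivectors are $-e_1\cdot e_3$ in the direction $e_1$ and $e_2\cdot e_3$ in the direction $e_2$. The constant field $\psi=s_o$ thus satisfies $D\psi=\frac12(e_3-e_3)\cdot\psi=0$.

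But $M$ has no minimal isometric immersion in a Euclidean space. Indeed, $Ric(e_i,e_i)$ is $-2$ for $i=3$ and $0$ otherwise. The Gauss equation $Ric(X,X)=-\sum_j|B(X,e_j)|^2$ would give $B(e_i,\cdot)=0$ for $i\neq3$. Minimality would then force $B=0$, which is absurd. Thus one cannot use invariant spinor fields in the last part of Theorem \ref{thm main}.
\end{rem}

\subsection{Submanifolds in a homogeneous space}
Let $N=G/H$, where $G$ is a closed subgroup of $GL_m(\R)$ and $H$ is compact, and let $\mathfrak g=\mathfrak h\oplus\mathfrak m$ be a reductive decomposition. We assume that $N$ has an invariant metric and an invariant spin structure $P=G\times_HSpin(n)$, given by a lift $\lambda:H\to Spin(n)$ of the isotropy representation on $\mathfrak m\simeq\R^n$. Every compact homogeneous spin manifold is of this form. We define $\Gamma:\mathfrak m\to\Lambda^2$ by (\ref{koszul}), with the brackets projected to $\mathfrak m$.

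\begin{thm}
There exist a finite-dimensional $G$-module $V$ and an $H$-equivariant map $s_o\in S=\Hom(V,Cl_n)$ such that Theorem \ref{thm main}, including the Dirac equation, holds with $L$ trivial, $\U=Spin(n)\,s_o\,G$ and
$$\K(v,a\,s_o\,g)=a\big(\tfrac12\Gamma(w)\,s_o-s_o\,w\big)g,\qquad w=a^{-1}\cdot v\cdot a\in\mathfrak m.$$
If a solution $\psi$ is represented by $a\,s_o\,g$, the immersion is $F=g^{-1}H$. The right action of $G$ on the solutions corresponds to the congruence of immersions.
\end{thm}
\begin{proof}
For any $V$ and any $s_o$ such that $s_o\circ h=\lambda(h)\cdot s_o$ for $h\in H$, the formula $\Psi[g,a]=a^{-1}s_o\,g^{-1}$ defines a spinor field. For $w\in\mathfrak m$, the velocity of the curve $[\exp(tw),1]$ has $\theta=w$ and $\omega=\Gamma(w)$ \cite[Chapter X]{KN}. By (\ref{dPsi}), $\chi_{[1,1]}(w)=\frac12\Gamma(w)s_o-s_ow$. If $\Psi$ is regular, all the assertions now follow by equivariance. It remains to choose $V$ and $s_o$; we follow the idea of Mostow's equivariant embedding theorem \cite{Mos}.

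The polynomials of bounded degree on $\End(\R^m)$ form finite-dimensional $G$-modules, and the restrictions of polynomials to $H$ are dense in $C(H)$. By the Peter-Weyl theorem, there are thus a $G$-module $V_1$ and an $H$-equivariant surjection $s_1:V_1\to Cl_n$. Let $\Psi_1$ be the corresponding spinor field. Its values are surjective maps, so no non-zero element of $Cl_n$ annihilates them.

Since $H$ is compact, the polynomials on $\End(\R^m)$ which are invariant under right multiplication by $H$ have a finite set of generators. These separate the $H$-orbits and define a proper map. Their left translates span a finite-dimensional $G$-module $V_2$, and evaluation is an equivariant embedding $\iota:N\to V_2^*$.

We take $V=V_1\otimes(\R\oplus V_2)$ and $s_o=s_1\otimes(1,\iota(eH))$, so that
$$\Psi=(\Psi_1,\Psi_1\otimes\iota).$$
The point $\iota(\pi(u))$ is a smooth function of $\Psi(u)$, and $\Psi_1$ embeds each fibre of $P$. Hence $\Psi$ is faithful, and (R2) holds. Suppose that $\sum_je_j\cdot\chi_u(\delta e_j)=\alpha\cdot\Psi(u)$ with $\alpha\in Cl_n$. Comparing the two components gives
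$$\sum_je_j\cdot\Psi_1(u)\otimes d\iota\big(u(\delta e_j)\big)=0.$$
Hence $d\iota(u(\delta e_j))=0$ for all $j$, and $\delta=0$. This is (R1).
\end{proof}

\appendix
\section{Stabilizers and annihilators of spinors}

Generic stabilizers of spin representations are well known; see \cite{GaGu} and its references. We need codimension estimates too. We obtain them by the classical method, also used in \cite{GaGu}, of comparing fixed spaces with conjugacy classes.

\begin{lem}\label{lem free}
Let $Z\subset\Sigma_n^k$ be the set of the elements whose stabilizer in $Spin(n)$ is not trivial.
\begin{enumerate}
\item $Z$ has positive codimension if $k=1$ and $n\notin\{5,\ldots,9\}$, or if $k=2$ and $5\leq n\leq9$.
\item $Z$ has codimension $>n$ if $k=1$ and $n\geq12$, or if $k\geq3$.
\end{enumerate}
\end{lem}
\begin{proof}
Set $d=kd_n$. A non-trivial stabilizer contains an element $g$ of prime order $\ell$, and these elements form countably many conjugacy classes. The spinors fixed by a conjugate of $g$ form a semi-algebraic set of codimension at least
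$$c(g)=\operatorname{codim}\mathrm{Fix}(g)-\dim(\mbox{class of }g).$$
As $Z$ is semi-algebraic, it is enough to bound $c(g)$ from below when $\mathrm{Fix}(g)\neq0$.

If $\ell=2$, then $g\neq-1$, and $g$ is conjugate to $\pm e_1\cdots e_{4m}$ for some $m\geq1$. This element anticommutes with $e_1$, so that $c(g)=d/2-4m(n-4m)$.

If $\ell$ is odd, then $g$ is conjugate to $\prod_{j=1}^r\exp\big(\frac{2\pi a_j}{\ell}e_{2j-1}\cdot e_{2j}\big)$, with $1\leq r\leq n/2$ and non-zero $a_j\in\Z/\ell$. Let $\nu$ be the number of $\epsilon\in\{\pm1\}^r$ such that $\sum\epsilon_ja_j=0$. Let $m_1,m_2,\ldots$ be the multiplicities of the $a_j$ taken up to sign, and $\mu=\sum m_i^2\geq r$. Then $\mathrm{Fix}(g)$ has dimension $d\nu/2^r$, and the centralizer of $g$ has Lie algebra $\mathfrak{so}(n-2r)\oplus\bigoplus_i\mathfrak u(m_i)$. Hence
\begin{equation}\label{c odd}
c(g)=d\,(1-\nu/2^r)-r(2n-2r-1)+\mu.
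\end{equation}

Two solutions $\epsilon$ cannot differ in exactly one sign. In all cases we thus have $\dim\mathrm{Fix}(g)\leq d/2$, and $c(g)\geq d/2-\binom n2$. This exceeds $n$ if $k=1$ and $n\geq14$, or if $k=3$ and $n\geq8$.

For the other cases we compute $\nu$, which is positive. Changing signs, we may assume that $\sum a_j=0$. Then $\nu$ is the number of subsets of $\{1,\ldots,r\}$ over which the $a_j$ have sum zero. This family is closed under complements and contains no singleton. In particular $r\geq2$. If $r=2$, then $\mathrm{Fix}(g)$ is the fixed space of one of the involutions $\pm e_1\cdot e_2\cdot e_3\cdot e_4$, already counted. If $\kappa$ and $\kappa'$ are the numbers of pairs and of triples with sum zero, we have
$$\nu=2,\quad 2+\kappa,\quad 2+2\kappa,\quad 2+2\kappa+\kappa'\qquad\mbox{for }r=3,4,5,6.$$
Moreover $\kappa\leq\sum m_i^2/4$, so that $\mu\geq4\kappa$ and $\kappa\leq r^2/4$.

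When $r=6$ and the $a_j$ are all equal, $\kappa=0$, $\mu=36$ and $\kappa'\leq20$. Otherwise, say $a_1\neq a_2$. For each of the six pairs $\{i,j\}\subset\{3,\ldots,6\}$, one of $\{1,i,j\}$ and $\{2,i,j\}$ has non-zero sum, so that $\kappa'\leq14$.

These relations give the following lower bounds for $c(g)$. A blank means that $2r>n$.
$$\begin{array}{c|ccccccc}
(n,d)&(4,8)&(5,16)&(5,24)&(7,32)&(7,48)&(11,64)&(13,128)\\ \hline
\ell=2&4&4&8&4&12&4&24\\
r=3&&&&6&18&6&42\\
r=4&&&&&&4&28\\
r=5&&&&&&5&21\\
r=6&&&&&&&18
\end{array}$$
For instance, for $(n,d)=(11,64)$, formula (\ref{c odd}) gives $4-4\kappa+\mu$ if $r=4$, and $5-4\kappa+\mu$ if $r=5$. For $(13,128)$ and $r=4,5,6$ it gives $44-8\kappa+\mu$, $45-8\kappa+\mu$ and $46-4\kappa-2\kappa'+\mu$.

Each column remains valid for smaller $n$ with the same $d$, because the conjugacy classes are then smaller. If $n\leq3$ no element $g$ occurs, and $Z=\{0\}$. This settles all the cases with $k\leq3$, and adding more spinors does not decrease the codimension.
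\end{proof}

\begin{lem}\label{lem exceptional}
If $5\leq n\leq9$, every $s\in\Sigma_n$ is annihilated by a non-zero bivector whose kernel in $\R^n$ is not zero.
\end{lem}
\begin{proof}
We first check that the stabilizer of $s$ has positive dimension. For $n=5,7,9$ we have $\binom n2>d_n$. For $n=6$, the orbit lies in a product of two spheres of $\C^4$, and has dimension at most $14<15$. For $n=8$, $s$ consists of a pair of vectors in each of the two real half-spin modules $\R^8$, and the orbit has dimension at most $13+13<28$.

The stabilizer fixes the vector $V_s\in\R^n$ defined by $\langle V_s,v\rangle=i\langle v\cdot s,s\rangle$. The conclusion thus holds when $V_s\neq0$. This is a dense set of spinors, since $s\mapsto V_s$ is a non-zero quadratic map. Finally, the set of spinors for which the conclusion holds is closed, because the bivector and the vector in its kernel may be taken of norm one.
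\end{proof}

\begin{lem}\label{lem rank}
Let $C\subset\Lambda^1\oplus\Lambda^3$ be a semi-algebraic cone. The elements of $S$ annihilated by a non-zero element of $C$ form a set of codimension at least $\frac14\dim S-\dim C+1$.
\end{lem}
\begin{proof}
It is enough to show that a non-zero $\alpha\in\Lambda^1\oplus\Lambda^3$ acts on $S$ with rank at least $\frac14\dim S$. If $\alpha$ is a vector, it is invertible. Otherwise we choose vectors $v,w$ such that the contraction $i_wi_v\alpha$ is a non-zero vector. Then
$$\beta=v\cdot\alpha+\alpha\cdot v=-2\,i_v\alpha,\qquad w\cdot\beta-\beta\cdot w=4\,i_wi_v\alpha.$$
The last element is invertible, and each of the two steps at most doubles the rank.
\end{proof}

\begin{thebibliography}{BBLR}
\bibitem[AB]{AB} M. F. Atiyah, R. Bott, \emph{The moment map and equivariant cohomology}, Topology 23 (1984), 1--28.
\bibitem[BBLR]{BBLR} A. Basilio, P. Bayard, M.-A. Lawn, J. Roth, \emph{Spinorial representation of submanifolds in a product of space forms}, arXiv:2206.00956.
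\bibitem[Ba]{Ba} P. Bayard, \emph{Spinorial representation of submanifolds in $SL_n(\C)/SU(n)$}, arXiv:1802.09836.
\bibitem[BLR1]{BLR} P. Bayard, M.-A. Lawn, J. Roth, \emph{Spinorial representation of surfaces into 4-dimensional space forms}, arXiv:1210.7386.
\bibitem[BLR2]{BLR2} P. Bayard, M.-A. Lawn, J. Roth, \emph{Spinorial representation of submanifolds in Riemannian space forms}, Pacific J. Math. 291 (2017), 51--80.
\bibitem[BRZ]{BRZ} P. Bayard, J. Roth, B. Zavala Jim\'enez, \emph{Spinorial representation of submanifolds in metric Lie groups}, arXiv:1609.06289.
\bibitem[BT]{BT} D. A. Berdinskii, I. A. Taimanov, \emph{Surfaces in three-dimensional Lie groups}, Siberian Math. J. 46 (2005), 1005--1019.
\bibitem[BCR]{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.
\bibitem[CMS]{CMS} I. Castro, J. M. Manzano, J. S. Santiago, \emph{Isometric immersions into three-dimensional unimodular metric Lie groups}, arXiv:2507.16728.
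\bibitem[FL]{FL} S. Forster, M.-A. Lawn, \emph{Generalised Killing spinors and Euclidean hypersurfaces}, arXiv:2611.06766.
\bibitem[Fr]{Fr} T. Friedrich, \emph{On the spinor representation of surfaces in Euclidean 3-space}, J. Geom. Phys. 28 (1998), 143--157.
\bibitem[GaGu]{GaGu} S. Garibaldi, R. M. Guralnick, \emph{Spinors and essential dimension}, arXiv:1601.00590.
\bibitem[GoGu]{GoGu} M. Golubitsky, V. Guillemin, \emph{Stable mappings and their singularities}, Springer, 1973.
\bibitem[KN]{KN} S. Kobayashi, K. Nomizu, \emph{Foundations of differential geometry II}, Interscience, 1969.
\bibitem[LW]{LW} R. Le\~ao, S. Wainer, \emph{Immersion in $\R^n$ by complex irreducible spinors}, arXiv:1912.00294.
\bibitem[Mo]{Mo} B. Morel, \emph{Surfaces in $S^3$ and $H^3$ via spinors}, arXiv:math/0204090.
\bibitem[Mos]{Mos} G. D. Mostow, \emph{Equivariant embeddings in Euclidean space}, Ann. of Math. 65 (1957), 432--446.
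\bibitem[PT]{PT} P. Piccione, D. V. Tausk, \emph{An existence theorem for $G$-structure preserving affine immersions}, arXiv:math/0610703.
\bibitem[Ro]{Ro} J. Roth, \emph{Spinorial characterizations of surfaces into 3-dimensional homogeneous manifolds}, arXiv:0706.3107.
\bibitem[Za]{Za} B. Zavala, \emph{Spinorial representation of surfaces in Lorentzian homogeneous spaces of dimension 3}, arXiv:2007.01963.
\end{thebibliography}

\end{document}
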